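\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\psl}{\mathrm{PSL}(2,\R)}
\newcommand{\pgl}{\mathrm{PGL}(m,\R)}

\begin{document}

\title{Primitive stability of almost maximal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact oriented surface of genus $g\ge1$ with one boundary component, and let $G$ be a Hermitian Lie group of tube type and rank $r$. We prove that a representation of $\pi_1(\Sigma)$ in $G$ is primitive stable if its Toledo invariant exceeds $r(2g-1)-1$, and that this bound is optimal. For $\psl$ these representations form exactly one connected component of the primitive stable set. In particular, hyperbolic surfaces with one cone point of any angle less than $2\pi$ have primitive stable holonomy. We also give a finite open criterion in $\pgl$ that holds for all positive representations.
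\end{abstract}

\maketitle

\section{Introduction}

Anosov representations, which go back to Labourie \cite{La} and Guichard--Wienhard \cite{GW}, are the higher rank counterpart of convex cocompact groups. For a free group $\Gamma$, Minsky \cite{Mi} isolated the weaker property of \emph{primitive stability}, in which the Anosov estimates are required only along the axes of primitive elements. The notion was extended to higher rank in \cite{GGKW,KK}. Primitive stable representations form an open subset of the character variety on which $Out(\Gamma)$ acts properly discontinuously \cite{Mi}, \cite[Theorem 1.1]{KK}. A basic problem is to find how far this set extends.

Throughout, $\Sigma$ is a compact oriented surface of genus $g\geq 1$ with one boundary component, and $\Gamma=\pi_1(\Sigma)$. I.~Kim and S.~Kim \cite[Theorem 1.2]{KK} proved that positive representations $\Gamma\to\pgl$ and holonomies of convex projective structures are primitive stable. By openness the same holds in an unspecified neighborhood, and perturbation produces examples with dense image \cite{Mi,CV}. Explicit regions are known mainly for $g=1$. There the case $m=2$ is completely understood \cite{Go,GMST,KTZ}, and Kim, Tan and Zhang \cite{KTZ} gave finite criteria for all $m$. In arbitrary genus, Nair \cite{Na} proved primitive stability for hyperbolic surfaces with one cone point of angle less than $\pi$.

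For $m=2$, positivity means that the Toledo invariant $T$ is extremal. More generally, let $G$ be a simple Hermitian Lie group of tube type and rank $r$, for instance $\mathrm{PSp}(2r,\R)$. Then $T$ takes all values in the interval $|T|\le r(2g-1)$, and the representations with $T=r(2g-1)$ are the positive ones \cite{BIW}. We determine exactly how much this equality can be relaxed. Primitive stability in $G$ always refers to the face of the Weyl chamber that corresponds to the Shilov boundary.

\begin{theorem}\label{main}
Every representation $\rho:\Gamma\to G$ with
\[ |T(\rho)|>r(2g-1)-1 \]
is primitive stable. For every $G$ and $g$ there is a representation with $T(\rho)=r(2g-1)-1$ that is not primitive stable.
\end{theorem}

In rank one, the theorem cannot be extended by any deformation.

\begin{theorem}\label{component}
The set $\{T>2g-2\}$ is a connected component of the set of primitive stable representations in $\mathrm{Hom}(\Gamma,\psl)$.
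\end{theorem}

The first corollary replaces the angle $\pi$ of \cite{Na} by the optimal one.

\begin{corollary}\label{cone}
Let $\rho:\Gamma\to\psl$ be the holonomy of a closed hyperbolic surface of genus $g$ with one cone point, of angle $\theta\le2\pi$. Then $\rho$ is primitive stable if and only if $\theta<2\pi$. The same holds for the $\sigma_{mod}$-primitive stability of its composition with the irreducible representation into $\pgl$.
\end{corollary}

Since mapping classes preserve $T$, the second corollary follows at once from Theorem \ref{main} and the proper discontinuity recalled above.

\begin{corollary}
The mapping class group of $\Sigma$ acts properly discontinuously on the open subset $\{T>r(2g-1)-1\}$ of the character variety of $\Gamma$ in $G$.
\end{corollary}

A small part of the argument works in $\pgl$. It gives a criterion in every genus, in the spirit of the weak positivity of \cite{KTZ}, which contains the main theorem of \cite{KK}.

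\begin{theorem}\label{pglthm}
Let $\rho:\Gamma\to\pgl$ be a representation. If each of the $12g-6$ corners of some ideal triangulation of $\Sigma$ is good for $\rho$ in the sense of Definition \ref{goodpgl}, then $\rho$ is $\sigma_{mod}$-primitive stable. This condition is open. It holds for positive representations and for holonomies of convex projective structures.
\end{theorem}

We do not claim that Theorem \ref{pglthm} is optimal, and for $r\geq2$ we do not determine the whole component of the primitive stable set.

The representations in Theorem \ref{main} are often indiscrete, and then they have no positive boundary map. They are nevertheless maximal on the complement of every arc (Section \ref{sec:arc}). The argument for this is in the tradition of the Milnor--Wood inequality and of \cite{EHN}; for related phenomena with parabolic boundary see Ryu \cite{Ry}. The main step is to assemble the resulting boundary maps into a monotone map without jumps on McShane's set of simple rays \cite{Mc} (Section \ref{sec:rays}). As in \cite{Mi,KK}, primitivity enters through Whitehead's lemma. We combine it with Mosher's flip sequences \cite{Mo} (Section \ref{sec:prim}) to divide the primitive elements into finitely many families, each controlled by nested diamonds.

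\section{Preliminaries}

\subsection{Shilov boundary and rotation number}
We take $G$ connected with trivial center. The points of its Shilov boundary $\cS=G/P$ will be called \emph{flags}. For $\mathrm{PSp}(2r,\R)$ they are the Lagrangians, and the charts below are spaces of symmetric matrices. The following facts are standard; see \cite{Ka,CK,BSH}.

\begin{itemize}
\item[(S1)] The flags transverse to $u$ form the \emph{chart at $u$}, a Euclidean Jordan algebra ordered by its open cone. A tuple $(u_1,\dots,u_k,u)$ is \emph{positive} if $u_1<\dots<u_k$ in this chart. Positivity is invariant under $G$ and under cyclic permutations. The \emph{diamond} $D(u,v)$ is the set of $t$ such that $(u,t,v)$ is positive. A map from a cyclically ordered set to $\cS$ is \emph{monotone} if it sends positively ordered triples to positive triples.

\item[(S2)] Let $\hat\cS$ be the universal cover of $\cS$, and $\hat G$ the group of all lifts of elements of $G$. The deck group is infinite cyclic and central in $\hat G$. There is an open $\hat G$-invariant partial order $<$ on $\hat\cS$, in which bounded monotone sequences converge. There is a deck transformation $z$ such that each interval $(u,zu)$ projects onto the chart at $u$ by an order isomorphism.

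\item[(S3)] There is a $\hat G$-invariant index $\nu:\hat\cS\times\hat\cS\to\Z$. For transverse $u,v$ we have $\nu(u,v)\in r+2\Z$, and $u<v$ if and only if $\nu(u,v)\geq r$. The rotation number $\Rot A=\lim \nu(u,A^nu)/2n$ satisfies $|\nu(u,Au)-2\Rot A|\le r$. It is continuous, invariant under conjugation, and additive on commuting elements. It maps the deck group isomorphically to $\Z$, and $\Rot z=r$. If $Au<Bu$ for all $u$, then $\Rot A\le\Rot B$.
\end{itemize}

An element $A\in G$ is \emph{proximal} if it has an attracting fixed flag $A^+$. It then has a repelling fixed flag $A^-$, and $A^n\to A^+$ on the chart at $A^-$. We write $\hat A$ for its lift with rotation number $0$. This lift fixes all lifts of all fixed flags of $A$.

\begin{lemma}\label{forward}
If $h\in\hat G$ and $\Rot h>r-1$, then $hu>u$ for all $u\in\hat\cS$.
\end{lemma}
\begin{proof}
Suppose that $u\not<hu$. Choose $v<hu$ close to $hu$ and transverse to $u$. Then $u\not<v$, so $\nu(u,v)\le r-2$. We have $v=h'u$ for some $h'$ close to $h$, and $\Rot h'\le r-1$ by (S3). This contradicts the continuity of $\Rot$.
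\end{proof}

\begin{lemma}\label{orbit}
Let $A$ be proximal and suppose that $\hat Au>u$. Then the increasing sequence $(\hat A^nu)_{n\in\Z}$ runs from a lift $v$ of $A^-$ to the lift of $A^+$ in $(v,zv)$.
\end{lemma}
\begin{proof}
The sequence is bounded by lifts of $A^+$, so $\hat A^{-n}u$ has a limit $v$. All points of the open set $(u,\hat Au)$ have the same backward limit, and some of them are transverse to $A^+$. Hence $v$ lifts $A^-$. For large $n$ the point $\hat A^{-n}u$ lies in $(v,zv)$. This chart is invariant, and on it $\hat A^n$ converges to a lift of $A^+$.
\end{proof}

\begin{lemma}\label{prox}
If $\Rot$ is constant near a lift of $A\in G$, then $A$ is proximal.
\end{lemma}
\begin{proof}
Let $A=A_hA_eA_u$ be the Jordan decomposition, and suppose that $A$ is not proximal. Then the simple root defining $P$ vanishes on the Jordan projection of $A$. So the reductive centralizer $Z$ of $A_h$ contains a factor of a maximal polydisc subgroup, and $\Rot$ is not constant on the rotations of this factor.

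By the Jacobson--Morozov theorem, $A_u$ is a limit of elliptic elements commuting with $A_hA_e$. Hence $A$ is a limit of elements $A'=A_hE$ with $E\in Z$ elliptic. Let $K'$ be a maximal compact subgroup of $Z$ containing $E$. The rotation number defines a nonzero $K'$-invariant linear form on its Lie algebra. Thus there is a $K'$-invariant vector $Y$ with $\Rot(A'\exp sY)=\Rot A'+s$, for any lift of $A'$. This contradicts the hypothesis.
\end{proof}

\subsection{Contraction and primitive stability}
Fix a Riemannian metric $d$ on $\cS$, and let $\vartheta$ be the simple root defining $P$. For a Cartan decomposition $A=k\exp(\mu(A))k'$, put
\[ \epsilon(A)=e^{-\vartheta(\mu(A))},\qquad U(A)=kP. \]
We call pairs of flags \emph{uniformly transverse} if they range over a compact set of transverse pairs. We use four standard estimates. The first three follow from the Cartan decomposition (compare \cite[Appendix A]{BPS}), and the last is the contraction property of the Thompson metric of a cone.

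\begin{itemize}
\item[(C1)] If $A$ maps a ball of radius bounded below into a set $Y$, then $\epsilon(A)$ and $d(U(A),Y)$ are at most $C\operatorname{diam}Y$.
\item[(C2)] At flags uniformly transverse to $U(A^{-1})$, the derivative of $A$ has norm at most $C\epsilon(A)$, and its value is within $C\epsilon(A)$ of $U(A)$.
\item[(C3)] If $B$ is bounded, or if $U(B)$ is uniformly transverse to $U(A^{-1})$, then $d(U(AB),U(A))\le C\epsilon(A)$.
\item[(C4)] Diamonds carry $G$-invariant Finsler metrics. If a diamond $D'$ lies in a compact subset $K$ of a diamond $D$, the inclusion $D'\to D$ contracts these metrics by a factor $\kappa(K,D)<1$.
\end{itemize}

Fix a basis of $\Gamma$. We call a set $\mathcal F$ of nontrivial conjugacy classes \emph{stable} for $\rho$ if there is a constant $C$ such that
\[ \epsilon(\rho(a))\le Ce^{-|a|/C} \]
for all subwords $a$ of powers of cyclically reduced representatives of elements of $\mathcal F$. A finite union of stable sets is stable. By the higher rank Morse lemma \cite{KLP}, $\rho$ is primitive stable in the sense of \cite{KK} if and only if the set of primitive classes is stable. In $\pgl$, $\sigma_{mod}$-primitive stability means the same estimate for every simple root. Multiplication by bounded elements changes $\epsilon$ by a bounded factor. So in place of subwords we may use the sequences of edges that closed geodesics cross in an ideal triangulation.

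\subsection{Maximal representations}\label{sec:max}
Let $S$ be a compact oriented surface with nonempty boundary and $\chi(S)\le0$. Lift $\rho:\pi_1(S)\to G$ to $\hat\rho:\pi_1(S)\to\hat G$. By \cite[Theorems 1 and 12]{BIW}, the Toledo invariant is continuous and satisfies
\begin{equation}\label{MW}
T(\rho)=\sum_b\Rot\hat\rho(b),\qquad |T(\rho)|\le r|\chi(S)|.
\end{equation}
Here $b$ runs over the boundary loops, oriented with $S$ on their left. The sign is normalized so that orientation preserving Fuchsian representations have $T>0$. For an annulus the sum is trivially $0$.

The representation is \emph{maximal} if $T(\rho)=r|\chi(S)|$. If $\rho$ is maximal and $\chi(S)<0$, there is an equivariant monotone map to $\cS$ from the circle at infinity of a finite area hyperbolic structure on the interior of $S$ \cite[Theorem 8]{BIW}.

\subsection{Arcs and gaps}\label{sec:gaps}
Realize $\Gamma$ as a lattice acting on the upper half-plane $\mathbb H^2$, with the stabilizer of the cusp $\infty$ generated by $c(x)=x+1$. A lift of a simple geodesic cannot cross its image under $c$, so its finite endpoints are at distance at most $1$.

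An \emph{arc} is a simple geodesic from the cusp to itself. Let $\cA\subset\R$ be the set of feet of the vertical lifts of arcs. We call its elements \emph{ends}, and use the same letter for an end and its arc. For $\gamma\in\cA$, let $\bar\gamma\in(\gamma,\gamma+1)$ be the other end of the same arc. Let $R_\gamma\in\Gamma$ be the element with $R_\gamma\infty=\gamma$ and $R_\gamma\bar\gamma=\infty$, and put $L_\gamma=R_\gamma c$. Then $R_\gamma^{-1}=L_{\bar\gamma}$. The curves $L_\gamma$ and $R_\gamma$ bound a pair of pants with the cusp. Their attracting fixed points $\gamma_-$ and $\gamma_+$ satisfy
\[ \gamma_-<\gamma<\gamma_+<\bar\gamma_-<\bar\gamma. \]

McShane \cite{Mc} described the closure $\cK$ of $\cA$. Its isolated points are the ends, and $\cK\setminus\cA$ is a Cantor set. The components of $\R\setminus\cK$ are the \emph{half-gaps} $(\gamma_-,\gamma)$ and $(\gamma,\gamma_+)$. Every point of $\cK$ other than the points $\gamma,\gamma_\pm$ is a limit of ends from both sides. It is the foot of a simple ray that is asymptotic neither to the cusp nor to a closed geodesic. We call such a point \emph{irrational}.

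The lifts of an arc $\gamma$, with their endpoints, form disjoint trees. We call the complementary components \emph{regions}. Each region is bounded by bi-infinite \emph{chains} of edges, one in each adjacent tree. The region to the right of $(\infty,\gamma)$ has its limit set in $[\gamma_+,\bar\gamma_-]$, and one of its chains has vertices $R_\gamma^j\infty$, $j\in\Z$. The region to the left has the chain with vertices $L_\gamma^j\infty$. Every chain is a translate of one of these two.

\section{Primitive elements and ideal triangulations}\label{sec:prim}

We identify nonperipheral conjugacy classes with closed geodesics. A \emph{corner} of an ideal cell decomposition is an interval $[\alpha,\beta]$ between consecutive ends of its arcs, taken modulo $1$. It corresponds to a vertex of a cell. Since there is only one cusp, no triangle is self-folded.

A geodesic \emph{covers} $[\alpha,\beta]$ if one of its endpoints is less than $\alpha$ and the other is greater than $\beta$. A corner is a \emph{window} for a closed geodesic $w$ if no lift of $w$ covers it.

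\begin{lemma}\label{whitehead}
A primitive element has a window in every ideal triangulation.
\end{lemma}
\begin{proof}
Suppose that $w$ has none. To an ideal polygon associate the graph whose vertices are its sides and whose edges are the strands of $w$. For each triangle this graph is connected and has no cut vertex.

This property persists when two polygons, with graphs $G_1$ and $G_2$, are glued along a side $e$. Indeed, remove a vertex $v\neq e$ of $G_1$. Every other vertex of $G_1$ is joined to $e$ in $G_1-v$. In the glued graph it is therefore joined to the connected graph $G_2-e$. The same argument applies to the vertices of $G_2$.

Gluing all the triangles into a fundamental polygon, we find that the Whitehead graph of $w$ in the dual basis is connected and has no cut vertex. By Whitehead's lemma \cite{Wh}, $w$ is not primitive.
\end{proof}

Let $W$ be a corner of a triangulation. Flipping the side opposite to $W$ gives a new triangulation, in which $W$ is divided into two corners, its \emph{children}. Fix a triangulation $\cT_0$ and iterate this operation, starting from its corners. We get a finite union of binary trees, in which each corner comes with its own triangulation. The next lemma is due to Mosher \cite{Mo}.

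\begin{lemma}\label{flip}
Every end is an endpoint of a corner in these trees.
\end{lemma}
\begin{proof}
Follow the corners $[\alpha_n,\beta_n]$ that contain $\gamma$ in their interior, and let $\sigma_n$ be the opposite side. As $\gamma$ is simple, each of its strands that enters the triangle through $\alpha_n$ or $\beta_n$ leaves through $\sigma_n$. Hence $i(\gamma,\sigma_n)>i(\gamma,\alpha_n)+i(\gamma,\beta_n)$.

Consider the sum of the intersection numbers of $\gamma$ with the arcs of the $n$th triangulation other than $\sigma_n$. In passing to $n+1$, we add the new arc, which is $\alpha_{n+1}$ or $\beta_{n+1}$, and we remove $\sigma_{n+1}$. So the sum strictly decreases, and the process stops.
\end{proof}

We say that a closed geodesic is \emph{direct} for an arc $\gamma$ if none of its lifts crosses two edges of the same tree of lifts of $\gamma$.

\begin{lemma}\label{twowindows}
Suppose that each of $[\gamma,\bar\gamma]$ and $[\bar\gamma,\gamma+1]$ contains a window for $w$ in some triangulation. Then $w$ is direct for $\gamma$.
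\end{lemma}
\begin{proof}
Suppose that a lift crosses two edges of a tree. Two consecutive such edges lie on one chain. After translating, and exchanging $\gamma$ and $\bar\gamma$ if necessary, this is the chain of $R_\gamma$. By powers of $R_\gamma$ we can move the later edge of the chain to $(\infty,\gamma)$, or the earlier one to $(\bar\gamma,\infty)$. This gives lifts of $w$ that cover $[\gamma,\bar\gamma_-]$ and $[\gamma_+,\bar\gamma]$.

A corner of a triangle contained in $[\gamma,\bar\gamma]$ is not the whole interval, and its endpoints avoid the open half-gaps. So it lies in one of the two covered intervals, which is a contradiction.
\end{proof}

\begin{proposition}\label{descent}
Let $W$ be a corner of a triangulation. There is a finite set of arcs with the following property. If $w$ is primitive and $W$ is a window for $w$, then either a child of $W$ is a window for $w$, or $w$ is direct for one of these arcs. If $g=1$, every primitive element is direct for every arc.
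\end{proposition}
\begin{proof}
By Lemma \ref{whitehead}, $w$ has a window $W'$ in the flipped triangulation. Suppose that $W'$ is not a child of $W$. Delete the flipped arc, so that two triangles merge into a quadrilateral. In the resulting decomposition, $W$ and $W'$ lie in different corners. These two corners divide $\R/\Z$ into two sectors. By Lemma \ref{twowindows}, it suffices to find an arc with an end in each sector, depending only on $W$ and $W'$.

If an arc of the decomposition has this property, we are done. Otherwise each arc belongs to one sector. As we go around a cell, the sector of the sides changes only at our two corners. Hence both are corners of the quadrilateral. If they are opposite, take the diagonal joining the other two corners. If they are adjacent, their common side $e$ is the only side of the quadrilateral in its sector, so the cell across $e$ is a triangle. Join the vertex of this triangle opposite to $e$ to a vertex of the quadrilateral that is not on $e$.

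If $g=1$, primitive elements are simple closed curves. They are invariant under the elliptic involution, which acts on ends by $\gamma\mapsto\bar\gamma=\gamma+\frac12$. In a triangulation containing $\gamma$, a window and its image therefore satisfy the hypothesis of Lemma \ref{twowindows}.
\end{proof}

\section{Positivity in the complement of an arc}\label{sec:arc}

In this section and the next we assume that $T(\rho)>r(2g-1)-1$. We omit $\rho$ when elements of $\Gamma$ act on flags. By \eqref{MW}, $T(\rho)=\Rot\hat\rho(c^{-1})$. Put
\[ h=z^{2-2g}\hat\rho(c^{-1}),\qquad \hat c=zh^{-1}. \]
These are lifts of $\rho(c)^{-1}$ and $\rho(c)$. Since $\Rot h>r-1$, Lemma \ref{forward} gives
\begin{equation}\label{margin}
u<hu\quad\text{and}\quad \hat cu<zu\qquad\text{for all }u\in\hat\cS.
\end{equation}

We start with a form of the ping-pong lemma; compare \cite{BT,KTZ}.

\begin{lemma}\label{pingpong}
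Fix an ideal triangulation, lifted to $\mathbb H^2$. Let $\mathcal F$ be a set of closed geodesics whose lifts cross boundedly many edges with a common vertex. Suppose that flags are attached equivariantly to the two endpoints of each edge that they cross. Suppose also that any two edges crossed consecutively carry the same flag at their common vertex, and that the three flags of their triangle form a positive triple. Then $\mathcal F$ is stable.
\end{lemma}
\begin{proof}
When a geodesic crosses an edge, the boundary interval ahead of it determines a diamond between the two flags of the edge. These diamonds are nested, and at each step one of the two flags moves into the interior of the diamond. After a left turn and a right turn, the new diamond is relatively compact in the old one. This happens within a bounded number of steps, and there are finitely many configurations up to $\Gamma$. By (C4) the diamonds shrink at a uniform exponential rate. Now apply (C1).
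\end{proof}

\begin{proposition}\label{cut}
Let $\gamma\in\cA$, $L=L_\gamma$ and $R=R_\gamma$.
\begin{enumerate}
\item[(i)] The elements $\rho(L)$ and $\rho(R)$ are proximal, $\hat R=\hat Lh$, and the quadruple of flags $(L^-,L^+,R^+,R^-)$ is positive.
\item[(ii)] The restriction of $\rho$ to the stabilizer of each region is Anosov. The map $\xi$ that sends the attracting fixed points of its elements to their attracting flags is monotone.
\item[(iii)] Call $t\in\hat\cS$ \emph{adapted} to $\gamma$ if $t<\hat Rt<ht$. There are adapted points arbitrarily close to a lift of $R^+$, and adapted points with $ht$ arbitrarily close to a lift of $L^+$. Given an adapted $t$, send the vertex $\infty$ of the chain of $R$ to $t$, and the vertex $\infty$ of the chain of $L$ to $c^{-1}t$. The resulting equivariant extension of $\xi$ to the vertices of all chains is monotone on each region.
\end{enumerate}
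\end{proposition}
\begin{proof}
Let $S$ be the complement of the pair of pants determined by $\gamma$. It may be disconnected, $\chi(S)=2-2g$, and its oriented boundary consists of $R$ and $L^{-1}$. We have $\hat\rho(R)=z^{2g-2}\hat\rho(L)h$. By \eqref{MW} and \eqref{margin},
\[ r(2g-2)\ \geq\ \Rot\hat\rho(R)-\Rot\hat\rho(L)\ \geq\ r(2g-2). \]
So $\rho$ is maximal on each component of $S$, and
\begin{equation}\label{rotequal}
\Rot(\hat\rho(L)h)=\Rot\hat\rho(L).
\end{equation}

Suppose first that $\gamma$ is nonseparating. Let $A,B\in\hat G$ be close to $\hat\rho(L)$. The boundary loop $L$ is primitive in $\pi_1(S)$. So we can perturb $\hat\rho|_{\pi_1(S)}$ until its value on this loop is conjugate to $B$. By \eqref{margin} and the compactness of $\cS$, the new value $R'$ on $R$ satisfies $R'u>z^{2g-2}Au$ for all $u$. Then \eqref{MW} gives
\[ \Rot A\le \Rot R'-r(2g-2)\le\Rot B. \]
Thus $\Rot$ is constant near $\hat\rho(L)$, and $\rho(L)$ is proximal by Lemma \ref{prox}. The same applies to $R^{-1}=L_{\bar\gamma}$.

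If $\gamma$ is separating, each of $L$ and $R$ is disjoint from some nonseparating arc. Their proximality then follows from (ii) for that arc. It therefore suffices to prove the remaining assertions when $\rho(L)$ and $\rho(R)$ are known to be proximal.

By \eqref{rotequal} we have $\hat R=\hat Lh$, so $\hat Ru>\hat Lu$ for all $u$. Apply Lemma \ref{orbit} to $R$ at the lifts of $L^\pm$, and to $L^{-1}$ at the lifts of $R^\pm$. It shows that the triples $(R^-,L^\pm,R^+)$ and $(L^+,R^\pm,L^-)$ are positive. This proves (i).

In the chart at $R^-$ with origin $R^+$, the element $R$ is a linear automorphism of the cone with spectral radius less than $1$. For small $e>0$, the point $t=-\sum_{n\geq0}R^ne$ satisfies $t<Rt<0$. It is adapted by \eqref{margin}. The same construction for $L$ gives the second kind of adapted points.

If $g\geq2$, let $\phi$ be the monotone map of Section \ref{sec:max} for a component of $S$. Its domain is the limit set of a region, with the two endpoints of each chain identified. The element $R^{-1}$ moves all points of this circle forward, except its fixed point. By Lemma \ref{orbit}, the flags of these points lie in $D(R^+,R^-)$, and their orbits converge to $R^\pm$. The same reasoning applies to $L$. Hence $\phi$ gives a monotone map on the limit set itself, if we send the endpoints of each chain to the corresponding attracting and repelling flags. For $g=1$ the limit set consists of these two endpoints only, and we define $\phi$ by the same rule.

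Let $t$ be adapted. Then $t<\hat Rt$ and $\hat L(ht)<ht$, and $ht$ lifts $c^{-1}t$. By Lemma \ref{orbit}, the flags $R^jt$ run monotonically through $D(R^-,R^+)$, and the flags $L^{-j}c^{-1}t$ run monotonically through $D(L^+,L^-)$. So $\phi$ extends monotonically to the vertices of the chains, as in (iii).

In a triangulation containing $\gamma$, every triangle now carries a positive triple. Lemma \ref{pingpong} applies to the closed geodesics disjoint from $\gamma$, and shows that the stabilizers of regions are Anosov. Finally, let $q$ be the attracting fixed point of an element $a$ of such a stabilizer, not an endpoint of a chain. The flag $\phi(q)$ is squeezed between two monotone $a$-orbits. Both converge to $\rho(a)^+$ by Lemma \ref{orbit}. Hence $\phi(q)=\xi(q)$, which completes the proof of (ii) and (iii).
\end{proof}

\begin{proposition}\label{direct}
For each arc $\gamma$, the closed geodesics that are direct for $\gamma$ form a stable set.
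\end{proposition}
\begin{proof}
To the edge $(\infty,\gamma)$, crossed from left to right, associate the diamond $D=D(L^+,L^-)$. Its flags are transverse to all limit flags of the region just left. By Proposition \ref{cut}(i) it contains the closure of $D(R^+,R^-)$, and so it contains all limit flags of the region just entered. Fix a compact set $K\subset D$ whose interior contains this closure. Do the same for $\bar\gamma$, and extend equivariantly to all crossings.

Consider a segment of a direct geodesic, and let $K_i\subset D_i$, $1\le i\le k$, belong to its successive crossings. If $k=0$, we use Proposition \ref{cut}(ii). Otherwise, note that the geodesic leaves each region through a chain different from the one through which it entered. By monotonicity, $D_{i+1}\subset K_i$.

Cut the corresponding word at the crossings, as $a=a_0a_1\cdots a_k$. We view each $K_i\subset D_i$ in its standard position. Up to bounded factors, each $a_i$ lies in one of two fixed Anosov subgroups. For a long element $b$ of such a subgroup, the flags $U(\rho(b)^{\pm1})$ are close to its limit set. Thus (C2) bounds the derivative of $\rho(a_i)$ on $K_{i+1}$ by $Ce^{-|a_i|/C}$, for $i<k$. For $0<i<k$, the map $\rho(a_i):D_{i+1}\to D_i$ also contracts the Finsler metrics by a fixed factor $\kappa<1$, by (C4). So on $K_{i+1}$ it contracts them by $e^{-(1+|a_i|)/C'}$.

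If $a_k$ is long, (C2) shows that $\rho(a_k)$ maps a ball of definite radius into $K_k$, with derivative at most $Ce^{-|a_k|/C}$. If $a_k$ is short, we discard it and take a ball in $K_k$. In both cases a ball of definite radius is mapped to a set whose diameter is exponentially small in $|a|$. We conclude by (C1).
\end{proof}

The second source of stable sets is the following.

\begin{definition}\label{good}
Let $W=[\alpha,\beta]$ be a corner of a triangulation, and let $t$ be a flag. Attach $t$ to the endpoint $\infty$ of each vertical edge with foot in $[\beta,\alpha+1]$, and extend equivariantly. Two sides of a triangle then carry the same flag at their common vertex, except at the translates of $W$. The triangle $(\infty,\alpha,\beta)$ carries two triples, $(t,t_\alpha,t_\beta)$ and $(c^{-1}t,t_\alpha,t_\beta)$. Each triangle that is not a translate of it carries one triple. The corner $W$ is \emph{good} if all these triples are positive for some $t$.
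\end{definition}

\begin{lemma}\label{goodstable}
If $W$ is good, the closed geodesics having $W$ as a window form a stable set. If $t$ is adapted to $\alpha$, all the triples of Definition \ref{good} are positive, except possibly $(c^{-1}t,t_\alpha,t_\beta)$ and its translates. If $t$ is adapted to $\beta$, the only possible exception is $(t,t_\alpha,t_\beta)$ and its translates.
\end{lemma}
\begin{proof}
A geodesic that never covers $W$ crosses at most $12g-6$ edges with a common vertex. So the first assertion follows from Lemma \ref{pingpong}. The others follow from Proposition \ref{cut}(iii), applied to $\alpha$ and to $\beta$.
\end{proof}

\section{Regularity along simple rays}\label{sec:rays}

In this section $g\geq2$. We compare the flags $\xi(\gamma_-)=L_\gamma^+$ and $\xi(\gamma_+)=R_\gamma^+$ for different arcs, which may cross each other.

\subsection{Monotonicity}

\begin{proposition}\label{monotone}
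On the set $\{\gamma_\pm:\gamma\in\cA\}$, the map $\xi$ has a strictly increasing lift $\hat\xi$ to $\hat\cS$ with $\hat\xi(q+1)=\hat c\,\hat\xi(q)$.
\end{proposition}
\begin{proof}
\emph{One arc.} Let $E_\gamma\subset\R$ be the set of attracting fixed points of the stabilizers of the regions of $\gamma$ adjacent to $\infty$. By Proposition \ref{cut}(i), the flags $L^-,L^+,R^+,R^-$ have lifts $u_1<u_2<u_3<u_4<zu_1$. Since $\hat c=z\hat R^{-1}\hat L$, we have
\[ \hat cu_1=\hat R^{-1}zu_1>\hat R^{-1}u_4=u_4. \]
Lift the monotone maps of the two regions adjacent to $(\infty,\gamma)$ into $[u_1,u_2]$ and $[u_3,u_4]$, and extend by $\hat c$. This gives a strictly increasing equivariant lift of $\xi$ on $E_\gamma$. By \eqref{margin}, it is determined by its value at a single point $q_0$: for $q_0<q\le q_0+1$, the point $\hat\xi(q)$ is the unique lift of $\xi(q)$ in $(\hat\xi(q_0),z\hat\xi(q_0))$.

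\emph{At most three disjoint arcs.} It takes $2g\geq4$ arcs to cut $\Sigma$ into discs. So our three sets $E_\gamma$ have a common point. Normalize the three lifts to agree there. Then any two of them agree wherever both are defined.

No complementary component of two disjoint arcs is a disc, since it would be a self-folded triangle or a quadrilateral forming a torus. Hence between ends $\gamma<\delta$ of two different arcs there are two points of $E_\gamma\cap E_\delta$. They lie in $[\gamma_+,\delta_-]$, so $\hat\xi(\gamma_+)<\hat\xi(\delta_-)$. In particular, if $\alpha<\delta<\beta\le\alpha+1$ are ends of arcs that are pairwise disjoint or equal, then
\begin{equation}\label{triple}
\bigl(\xi(\alpha_+),\xi(\delta_-),\xi(\delta_+),\xi(\beta_-)\bigr)\ \text{is positive.}
\end{equation}

\emph{All arcs.} Start with the lift for one arc $\gamma$ of $\cT_0$, on the period $[\gamma,\gamma+1]$. Add the other ends of $\cT_0$ one at a time, and then the ends that divide corners into children. Each new end $\delta$ lies between two neighbors $\alpha$ and $\beta$ to which \eqref{triple} applies. The interval $(\hat\xi(\alpha_+),\hat\xi(\beta_-))$ projects onto $D(\xi(\alpha_+),\xi(\beta_-))$, so we can lift $\xi(\delta_\pm)$ into it in the correct order. By Lemma \ref{flip}, every end of the period is reached. Now extend by $\hat c$.
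\end{proof}

\subsection{Continuity}
Let $\ell(\gamma)$ be the diameter of the diamond $D(\xi(\gamma_-),\xi(\gamma_+))$. By \eqref{margin}, the image of a period under $\hat\xi$ lies in a compact part of a chart. There the diameter of an order interval $[u,v]$ is at most $C\operatorname{tr}(v-u)$. Proposition \ref{monotone} therefore gives
\begin{equation}\label{sum}
\sum_{\gamma\in\cA\cap J}\ell(\gamma)<\infty\quad\text{for every bounded interval }J.
\end{equation}

Since $\hat R_\gamma=\hat L_\gamma h$, the element $\hat R_\gamma$ maps $(h^{-1}\hat\xi(\gamma_-),\hat\xi(\gamma_+))$ onto $(\hat\xi(\gamma_-),\hat\xi(\gamma_+))$. The element $\hat L_\gamma$ maps $(\hat\xi(\gamma_-),h\hat\xi(\gamma_+))$ onto the same interval. By \eqref{margin}, both source intervals contain a ball of definite radius. From (C1) and $R_\gamma^{-1}=L_{\bar\gamma}$ we get
\begin{equation}\label{cartan}
\begin{gathered}
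\epsilon(R_\gamma)\le C\ell(\gamma),\qquad d\bigl(U(R_\gamma),\xi(\gamma_+)\bigr)\le C\ell(\gamma),\\
d\bigl(U(R_\gamma^{-1}),\xi(\bar\gamma_+)\bigr)\le C\ell(\bar\gamma).
\end{gathered}
\end{equation}

\begin{lemma}\label{step}
Fix an oriented arc $\zeta$ and a bounded interval $J$. Let $\delta,\delta'\in\cA\cap J$ be such that the geodesic $(\delta,\delta')$ is a lift of an arc. Suppose that some lift of $\zeta$ starting at $\delta$ either separates $\infty$ from $\delta'$ or terminates at $\delta'$. Then
\[ d\bigl(\xi(\delta_+),\xi(\delta'_+)\bigr)\le C\bigl(\ell(\delta)+\ell(\delta')\bigr), \]
where $C$ depends only on $\rho$, $\zeta$ and $J$.
\end{lemma}
\begin{proof}
Put $\sigma=R_\delta^{-1}\delta'\in\cA$. The geodesic $(\bar\delta,\sigma)$ is a lift of the arc $\delta'$, so $|\sigma-\bar\delta|\le1$. We have $R_\delta R_\sigma=R_{\delta'}c^j$ for some $j$. The inverse of this element sends $(\infty,\delta)$ to $(\bar\delta'-j,\bar\sigma)$, whose endpoints are at distance at most $1$. Hence $j$ is bounded.

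By hypothesis, a translate $\zeta'$ of the end $\zeta$ either equals $\sigma$ or lies strictly between $\sigma$ and $\bar\delta$. In the second case, let $u<v$ be the points $\hat\xi(\sigma_+)$ and $\hat\xi(\bar\delta_+)$, taken in increasing order. Then
\[ u\le\hat\xi(\zeta'_-)<\hat\xi(\zeta'_+)\le v\le\hat cu. \]
By \eqref{margin}, these inequalities make $u$ and $v$ uniformly transverse.

By \eqref{sum} and \eqref{cartan}, the flags $U(R_\sigma)$ and $U(R_\delta^{-1})$ are then uniformly transverse, unless $\sigma$ or $\delta$ lies in a fixed finite set. We include the relevant translates of $\zeta$ in this set. If $\delta$ lies in it, then $\ell(\delta)$ is bounded below and the lemma is trivial. If $\sigma$ lies in it, then $R_\sigma$ is bounded. In all the remaining cases, therefore, (C3) and \eqref{cartan} give
\[ d\bigl(U(R_\delta R_\sigma),U(R_\delta)\bigr)\le C\ell(\delta),\qquad d\bigl(U(R_{\delta'}c^j),U(R_{\delta'})\bigr)\le C\ell(\delta'). \]
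A further use of \eqref{cartan} finishes the proof.
\end{proof}

The next proof uses arc surgery of the kind found in the unicorn paths of \cite{HPW}.

\begin{proposition}\label{nojump}
Let $\eta\in\cK$ be irrational. Then $\hat\xi(\delta_-)$ and $\hat\xi(\delta_+)$ converge to a common limit as the end $\delta$ tends to $\eta$.
\end{proposition}
\begin{proof}
The closure of the ray $\eta$ is a geodesic lamination, in which $\eta$ is an isolated leaf. Consider the complementary region to the right of the vertical lift of $\eta$. It has a side $f=(\eta,\eta')$ with $\eta<\eta'<\infty$. This side is not a lift of $\eta$, because no nontrivial element of $\Gamma$ fixes the point $\eta$. So $f$ is a limit of lifts of $\eta$.

Choose an end $\zeta\in(\eta,\eta')$, and orient its arc accordingly. The first point of this arc on the lamination is its crossing with $f$. That point is not on the ray $\eta$, but it is a limit of crossings of $\eta$ with $\zeta$.

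For a simple ray or arc $\delta$ leaving the cusp, call a crossing with $\zeta$ a \emph{record} if it is closer to the start of $\zeta$ than all earlier crossings along $\delta$. We have just seen that $\eta$ has infinitely many records. At its records, the vertical lift of $\delta$ crosses certain lifts of $\zeta$. Let $\delta_1,\delta_2,\dots$ be their initial points. If $\delta$ is an end, this list is finite, and we append $\delta$ itself. The points of the list are distinct, since a simple geodesic cannot cross two lifts of $\zeta$ with the same initial point.

The geodesics $(\infty,\delta_j)$ and $(\delta_j,\delta_{j+1})$ are lifts of arcs. To see this, represent each of them by a piece of $\delta$ together with one or two initial segments of $\zeta$. By the definition of records, the interior of the piece misses those segments. If there are two segments, push the shorter one off $\zeta$ to the side from which $\delta$ arrives. The resulting path is embedded. Thus Lemma \ref{step} applies to each pair $\delta_j,\delta_{j+1}$.

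Let $V_k$ be the closed interval under the lift of $\zeta$ at the $k$th record of $\eta$. These intervals shrink to the point $\eta$. If an end $\delta$ is close enough to $\eta$, its first $k$ records occur on the same lifts as those of $\eta$. Then $\delta_k=\eta_k$, and $\delta_j\in V_k$ for all $j\geq k$. Summing the estimates of Lemma \ref{step}, we obtain
\[ d\bigl(\xi(\delta_+),\xi((\eta_k)_+)\bigr)\le 2C\sum_{\gamma\in\cA\cap V_k}\ell(\gamma). \]
As $\eta\notin\cA$, the right side tends to $0$ by \eqref{sum}. So $\xi(\delta_+)$ has a limit as $\delta\to\eta$. The flag $\xi(\delta_-)$ has the same limit, because $\ell(\delta)\to0$. The lifts lie in a compact part of one chart, so they converge as well.
\end{proof}

\section{Primitive stable representations}

We first show that repeated flips always produce a good corner.

\begin{proposition}\label{branch}
Suppose that $g\geq2$ and $T(\rho)>r(2g-1)-1$. Then every infinite branch of the trees of Section \ref{sec:prim} contains a good corner.
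\end{proposition}
\begin{proof}
Let $[\alpha_n,\beta_n]$ be the corners of the branch. By Lemma \ref{flip}, the interior of their intersection contains no end. By Section \ref{sec:gaps}, the intersection is therefore an irrational point or a closed half-gap.

Suppose that it is an irrational point. Let $u$ be the limit in Proposition \ref{nojump}. By \eqref{margin} we can choose $t$ with $t<u<ht$. For large $n$, each of the ends $\gamma=\alpha_n,\beta_n$ satisfies $t<\hat\xi(\gamma_-)<\hat\xi(\gamma_+)<ht$. Consequently
\[ t<\hat\xi(\gamma_-)<\hat L_\gamma ht=\hat R_\gamma t<\hat\xi(\gamma_+)<ht. \]
So $t$ is adapted to both ends, and the corner is good by Lemma \ref{goodstable}.

Suppose next that the intersection is $[\alpha,\alpha_+]$. Then $\alpha_n=\alpha$ for large $n$, and $\beta_n$ decreases to $\alpha_+$. Choose $t$ adapted to $\alpha$, and so close to $\hat\xi(\alpha_+)$ that $\hat\xi(\alpha_+)<ht$. The flag $t_{\beta_n}$ is the value at $\beta_n$ of the monotone map of Proposition \ref{cut}(iii), for the region to the right of $(\infty,\alpha)$.

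Fix an attracting fixed point $q\in(\alpha_+,\bar\alpha_-)$ of the stabilizer of this region. For each $j$, we eventually have $\alpha_+<\beta_n<R_\alpha^jq$. Since $\xi(R_\alpha^jq)\to\xi(\alpha_+)$, monotonicity gives $t_{\beta_n}\to\xi(\alpha_+)$. So for large $n$ we have lifts
\[ t_\alpha=\hat R_\alpha t<t_{\beta_n}<ht<zt_\alpha. \]
The last inequality follows from Lemma \ref{orbit}, as $t_\alpha=\hat L_\alpha ht<ht$. Thus $(c^{-1}t,t_\alpha,t_{\beta_n})$ is positive, and the corner is good by Lemma \ref{goodstable}.

The case of a half-gap $[\beta_-,\beta]$ is symmetric. There we choose $t$ adapted to $\beta$ with $ht$ close to $\hat\xi(\beta_-)$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
After precomposing with an orientation reversing homeomorphism of $\Sigma$, we may assume that $T(\rho)>0$. If $g=1$, the assertion follows from Propositions \ref{descent} and \ref{direct}.

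Let $g\geq2$. Cut each branch of the trees at its first good corner. By Proposition \ref{branch} and K\"onig's lemma, only finitely many corners remain. Let $w$ be primitive. By Lemma \ref{whitehead}, one of the roots is a window for $w$. By repeated use of Proposition \ref{descent}, either one of the finitely many good leaves is a window for $w$, or $w$ is direct for one of finitely many arcs. By Lemma \ref{goodstable} and Proposition \ref{direct}, the primitive classes lie in a finite union of stable sets.
\end{proof}

We now turn to optimality.

\begin{proof}[Proof of Theorem \ref{component}]
The set $\mathcal U=\{T>2g-2\}$ is open, and we have proved that it consists of primitive stable representations. We must show that it is connected and that no point of its frontier is primitive stable.

\emph{Connectedness.} Let $\rho\in\mathcal U$, and fix a nonseparating arc. Then $\Gamma$ is the free product of the stabilizer of the region of $R$ with a cyclic group, whose generator conjugates $L$ into this stabilizer. By Proposition \ref{cut}(i), the axes of $\rho(L)$ and $\rho(R)$ are at a distance $s>0$. If $\lambda$ and $\lambda'$ are half their translation lengths, the image of $h=\hat L^{-1}\hat R$ in $\mathrm{SL}(2,\R)$ has trace
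\[ 2(\cosh\lambda\cosh\lambda'-\cosh s\,\sinh\lambda\sinh\lambda'). \]
This is less than $2$, because $0<\Rot h\le1$.

Change the image of the generator by translations along the common perpendicular, so that $s$ increases to infinity. The trace decreases, so $\Rot h$ never vanishes and we stay in $\mathcal U$. Eventually the trace is less than $-2$, and then $T=2g-1$. The set $\{T=2g-1\}$ consists of the orientation preserving Fuchsian holonomies of $\Sigma$ \cite[Theorem 3]{BIW}, and is connected. Hence so is $\mathcal U$.

\emph{The frontier.} Let $\rho_n\in\mathcal U$ converge to $\rho$ with $T(\rho)=2g-2$. The limit $h$ of the elements $h_n$ has rotation number $0$ and moves no point backward. So it is trivial or parabolic, and it fixes a lift $\hat p$ of some point $p$ of the circle.

If $g=1$, the commutator of the generators has trace $2$, so $\rho$ is reducible over $\mathbb C$. Its translation lengths are then the absolute values of a homomorphism $\Gamma\to\R$. They cannot grow linearly on all primitive elements, so $\rho$ is not primitive stable.

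Let $g\geq2$, and put $\mathcal C=\cK\setminus\cA$. Let $\mathcal P$ be the closure of the set of axes of primitive elements. We claim that $\mathcal P$ contains the geodesic $(\eta,\eta+1)$ for every $\eta\in\mathcal C$. Given $\gamma$, the component of the complement of its pair of pants that is bounded by $R_\gamma$ has positive genus. So there is a nonseparating simple closed curve that meets the pants in one essential segment from $R_\gamma$ to itself. Its images under Dehn twists about $R_\gamma$ are primitive, and suitable lifts of them converge to $(\gamma_+,\gamma_++1)$. The points $\gamma_+$ are dense in $\mathcal C$, which proves the claim. As $\mathcal P$ is closed and invariant, it also contains the axes of all $R_\gamma$ and $L_\gamma$.

Suppose that $\rho$ is primitive stable. Then for large $n$ the representations $\rho_n$ are primitive stable with uniform constants \cite{Mi}. The geodesics of $\mathcal P$ are sent to uniform quasigeodesics. Their endpoints define continuous limit maps $\xi_n$ on $\mathcal C$, which converge locally uniformly to the limit map $\xi$ of $\rho$. Moreover,
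\begin{equation}\label{finger}
\xi(\eta)\neq\xi(\eta+1)=\rho(c)\xi(\eta)\qquad(\eta\in\mathcal C).
\end{equation}
Hence $p\notin\xi(\mathcal C)$. On any bounded part of $\mathcal C$, the values of $\xi_n$ stay a definite distance from $p$ for large $n$.

By Proposition \ref{monotone} and continuity, the image of $\mathcal C$ under $\hat\xi_n$, together with the intervals $(\hat\xi_n(\gamma_-),\hat\xi_n(\gamma_+))$, is connected. Since $\Rot\hat c_n\to1$, three periods cover the circle. So $p\in D(\xi_n(\gamma_-),\xi_n(\gamma_+))$ for some end $\gamma=\gamma_n$ in a fixed bounded interval.

Write $L_n=\rho_n(L_{\gamma_n})$ and $R_n=\rho_n(R_{\gamma_n})$. By Proposition \ref{cut}(i), we have $\hat L_n\hat p<\hat p<\hat R_n\hat p$. The fixed points of $L_n$ are a definite distance from $p$, and its translation length is bounded below. So $\hat L_n$ moves a fixed neighborhood of $\hat p$ backward by a definite amount. Since $h_n\hat p\to\hat p$, we get $\hat R_n\hat p=\hat L_nh_n\hat p<\hat p$ for large $n$. This is a contradiction.
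\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{main}]
The space $\mathrm{Hom}(\Gamma,\psl)$ is connected, so the frontier of $\mathcal U$ contains some $\rho_1$. It has $T=2g-2$ and is not primitive stable. Let $\rho_2,\dots,\rho_r$ be maximal representations in $\psl$. Lift all of them to $\mathrm{SL}(2,\R)$, and compose with the homomorphism $\mathrm{SL}(2,\R)^r\to G$ of a maximal polydisc. The Toledo invariants add up to $r(2g-1)-1$. On this subgroup, $\epsilon$ is the largest of the values of $\epsilon$ on the factors. So the resulting representation is not primitive stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
The Toledo invariant of a cone surface is its area divided by $2\pi$. By the Gauss--Bonnet formula, $|T(\rho)|=2g-1-\theta/2\pi$. So Theorem \ref{main} applies when $\theta<2\pi$. If $\theta=2\pi$, then $g\geq2$ and $\rho(c)=1$. This is incompatible with \eqref{finger}, which holds for every primitive stable representation. Finally, every simple root of $\pgl$ restricts to the simple root of the irreducible $\psl$.
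\end{proof}

It remains to treat $\pgl$. Here flags are full flags of $\R^m$, and positivity is that of Fock and Goncharov \cite{FG}.

\begin{definition}\label{goodpgl}
Let $\rho:\Gamma\to\pgl$, and let $W$ be a corner of a triangulation. Given a flag $t$, attach flags to the edges as in Definition \ref{good}. Any three edges crossed consecutively without passing through a translate of the corner $W$ carry four flags. We call $W$ \emph{good} if, for some $t$, all these quadruples are positive in the cyclic order of their quadrilaterals.
\end{definition}

\begin{proof}[Proof of Theorem \ref{pglthm}]
Up to $\Gamma$ there are finitely many quadruples, so the condition is open. If $\rho$ has a positive framing, every corner is good, with $t$ the $\rho(c)$-invariant flag of the framing. This applies to positive representations \cite{FG} and to convex projective structures \cite{FG07}.

By Lemma \ref{whitehead}, it suffices to treat the closed geodesics having a given good corner $W$ as a window. At each edge crossed, choose a basis adapted to its two flags and normalized by the flag behind it. By the monodromy formula of \cite[Section 9]{FG}, positivity of the quadruples makes each transition matrix a totally positive triangular matrix. It is upper or lower triangular according to the direction of the turn. Only finitely many such matrices occur.

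Since $W$ is a window, any $12g-6$ consecutive turns include both directions. The product of their matrices is therefore totally positive. Thus every subword is, up to bounded factors, a product of totally positive matrices from a finite set, and the number of factors is comparable to its length. The exterior powers of these matrices have positive entries. By Birkhoff's contraction theorem, all ratios of consecutive singular values grow exponentially.
\end{proof}

\end{document}
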